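# A short proof of the uniform estimates for the Birkhoff map of the periodic Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bambusi and Maspero proved that the Birkhoff map of the periodic Toda lattice with $N$ particles is holomorphic on a ball of radius of order $N^{-2}$, and that it differs there from the identity by a one-smoothing map, uniformly in $N$. We give a short proof. A single linear equation, the Lenard relation, controls the vector fields of all the actions at once. The Birkhoff map is then obtained by averaging their flows.

## 1. Introduction

The periodic Toda lattice has Hamiltonian
$$H=\sum_{n\in\mathbb Z_N}\Big(\tfrac12p_n^2+c_n\Big),\qquad c_n=e^{r_n},\quad r_n=q_n-q_{n+1},$$
on the space $\sum p_n=\sum q_n=0$. Put $\omega_j=2\sin(\pi j/N)$ and $[j]=\operatorname{dist}(j,N\mathbb Z)$. The index $k$ always runs over $1,\dots,N-1$. The canonical linear coordinates and the linear actions are
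$$x_k\pm iy_k=\frac1{\sqrt{N\omega_k}}\sum_n(p_n\pm i\omega_kq_n)e^{\pm2\pi ink/N},\qquad J_k=\frac{x_k^2+y_k^2}2 .$$
As in [BM], for $s,\sigma\ge0$ and complex $u=(x,y)$ let
$$\|u\|_{s,\sigma}^2=\frac1N\sum_k[k]^{2s}e^{2\sigma[k]}\,\omega_k\,\frac{|x_k|^2+|y_k|^2}2 .$$

The discriminant is
$$\Delta(\lambda)=\operatorname{tr}(T_N\cdots T_1),\qquad T_n=\begin{pmatrix}\lambda-p_n&-c_{n-1}\\1&0\end{pmatrix},$$
and the actions of Flaschka and McLaughlin [FM] are
$$I_k=\frac1{2\pi}\oint\frac{\lambda\,\Delta'(\lambda)}{\sqrt{\Delta(\lambda)^2-4}}\,d\lambda .\tag{1}$$
The contour surrounds the spectral gap that reduces to the point $2\cos(\pi k/N)$ at $u=0$. The sign of the root is chosen so that $I_k\ge0$.

### Known results

For fixed $N$, Henrici and Kappeler proved the following [HK, Theorem 1.1 and §§3–4]. Their spectral parameter is $-\lambda$.

**Theorem A.** *There is a real-analytic symplectic diffeomorphism $\Theta$ of $\mathbb R^{2N-2}$ with $I_k\circ\Theta=J_k$ for all $k$.*

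This gives no information as $N\to\infty$. The main theorem of Bambusi and Maspero [BM] states that the Birkhoff map $\Phi_N$ and its inverse are holomorphic on the ball of radius $R_{s,\sigma}/N^2$, and that
$$\sup_{\|u\|_{s,\sigma}\le R/N^2}\|\Phi_N^{\pm1}(u)-u\|_{s+1,\sigma}\le C_{s,\sigma}\frac{R^2}{N^2}\qquad(R<R_{s,\sigma}),\tag{2}$$
with constants independent of $N$. They also showed that the scale $N^{-2}$ is optimal.

Their proof of (2) has two long parts.

1. They expand the spectral projectors of the Lax matrix to all orders and estimate the multilinear kernels. This gives non-canonical coordinates which are majorant analytic, as is their adjoint differential.
2. They prove a quantitative version of the Vey-type theorem of Kuksin and Perelman [KP], and use it to make these coordinates canonical.

Bambusi and Stolovitch [BS] later gave another proof of the Kuksin–Perelman theorem, which bears on the second part only. The recent papers [BCM, BP] refer to [BM] for the result, and I know of no other proof of (2).

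### The result

A Birkhoff map must be normalized before (2) can hold. Composing it with the time-one map of $tJ_1^2$ gives another Birkhoff map tangent to the identity, and this one violates (2) for large $t$. The proof in [BM] constructs one particular map near the origin. We normalize by means of the lattice reflection
$$\rho:(p_n,q_n)\mapsto(p_{-n},-q_{-n}),\qquad\text{that is,}\qquad\rho(x,y)=(x,-y).$$

**Theorem 1.** *For each $N\ge2$ there is exactly one real-analytic symplectic diffeomorphism $\Phi_N$ of $\mathbb R^{2N-2}$ such that*
$$I_k\circ\Phi_N=J_k\ \text{ for all }k,\qquad d\Phi_N(0)=1,\qquad\rho\,\Phi_N=\Phi_N\,\rho.$$
*The function $H\circ\Phi_N$ depends only on $J_1,\dots,J_{N-1}$.*

*For every $s\ge0$ there are $R_s,C_s>0$ with the following property. For all $\sigma\ge0$ and $N\ge2$, both $\Phi_N$ and $\Phi_N^{-1}$ extend holomorphically to the complex ball $\|u\|_{s,\sigma}<R_s/N^2$, and there*
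$$\|\Phi_N^{\pm1}(u)-u\|_{s+1,\sigma}\le C_sN^2\|u\|_{s,\sigma}^2 .\tag{3}$$

This contains (2) for all $s,\sigma\ge0$. It adds two small points: the constants do not depend on $\sigma$, and the map being estimated is shown to be global. Up to signs it is the map of Henrici and Kappeler (§6).

The main novelty is the proof, which has two steps.

* **One estimate (§3).** For $|\theta_k|\le\pi$, the vector field of $\sum\theta_kI_k$ differs from that of $\sum\theta_kJ_k$ by a quadratically small smoothing term. This follows from one Neumann series and one residue.
* **Averaging (§5).** The flows of these fields form a torus action. Bochner's average [B] linearizes it, and Moser's argument [Mo, W] makes the linearization symplectic.

No spectral projectors, multilinear kernels, majorant-analytic maps or Vey-type theorem are needed. The idea of obtaining Birkhoff normal forms from torus actions is taken from Zung [Z].

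Sections 2–5 are self-contained. They construct the map on the ball and prove (3). Theorem A is used only in §6, to continue the map to all of $\mathbb R^{2N-2}$.

## 2. Notation

Interlace the variables into one sequence on $\mathbb Z_{2N}$, and take its Fourier transform:
$$u_{2n}=p_n,\qquad u_{2n+1}=r_n,\qquad\hat u_j=\frac1{2N}\sum_{m\in\mathbb Z_{2N}}u_me^{i\pi jm/N}.$$
Then $x_k\pm iy_k=2\sqrt{N/\omega_k}\,\hat u_{\pm k}$ and $(\rho u)_m=u_{-m}$. The complex phase space is
$$E=\{u\in\mathbb C^{2N}:\hat u_0=\hat u_N=0\}.$$
Let $\Omega$ be its symplectic form, and let $\Pi$ be the orthogonal projection onto $E$.

The operators
$$(Df)_m=f_{m-1}-f_{m+1},\qquad(Sf)_m=f_{m-1}+f_{m+1}$$
are Fourier multipliers with symbols $i\omega_j$ and $\lambda(j)$, where
$$\lambda(\kappa)=2\cos(\pi\kappa/N).$$
We have $4[j]/N\le|\omega_j|\le2\pi[j]/N$. In particular $D$ is invertible on $E$, and its kernel consists of the $2$-periodic sequences.

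The Hamiltonian vector field of a function $F$ on $E$ is $X_F=D\nabla F$, where the gradient is that of any extension of $F$ to $\mathbb C^{2N}$. The time-one map of $\theta\cdot J=\sum\theta_kJ_k$ is the rotation
$$R_\theta:\hat u_{\pm k}\mapsto e^{\pm i\theta_k}\hat u_{\pm k}.$$

Fix $s,\sigma\ge0$ and put $w_j=\max(1,[j])^se^{\sigma[j]}$. Then
$$w_j\ge1,\qquad w_{j+N}=w_j,\qquad w_{j+l}\le2^sw_jw_l.\tag{4}$$
Let $\|f\|^2=\sum_jw_j^2|\hat f_j|^2$, and let $\|f\|_+$ be the same norm with $s+1$ in place of $s$. On $E$ these are exactly $\|\cdot\|_{s,\sigma}$ and $\|\cdot\|_{s+1,\sigma}$. They satisfy $\|f\|\le\|f\|_+\le N\|f\|$, and the rotations preserve both.

The symbol $\lesssim$ hides constants depending only on $s$. We write
$$\varepsilon=N^2\|u\|$$
and assume that $\varepsilon$ is smaller than a suitable constant depending only on $s$.

Finally, put $v_n=c_n-1$, and define $V$ by $V_{2n}=p_n$ and $V_{2n+1}=v_n$. Then $X_H=DV$. Also $V-u=e^r-1-r$, where $r$ denotes $u$ with its even entries replaced by zero. We have $\|r\|\le\|u\|$, and (4) with Young's inequality gives $\|fg\|\le2^s\sqrt{2N}\,\|f\|\|g\|$. Hence
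$$\|V-u\|\lesssim N\|u\|^2,\qquad\|V-u\|_+\lesssim\varepsilon\|u\|,\qquad\|V\|\lesssim\|u\|.\tag{5}$$

## 3. The vector fields of the actions

Let $\Gamma_k$ be the positively oriented circle $|\kappa-k|=\frac12$. We shall use the inequality
$$|\sin\zeta|\ge\tfrac2\pi\operatorname{dist}(\zeta,\pi\mathbb Z)\qquad(\zeta\in\mathbb C).\tag{6}$$

**Lemma 2 (quasimomentum).** *For $\kappa$ near $\Gamma_k$ we can write $\Delta(\lambda(\kappa))=2\cos\pi\phi(\kappa,u)$, where $\phi$ is holomorphic in $(\kappa,u)$ and*
$$|\phi-\kappa|+|\partial_\kappa\phi-1|\lesssim\varepsilon^2/[k]^2\qquad\text{on }\Gamma_k.$$

*Proof.* Let $\frac14\le|\kappa-k|\le\frac34$, and let $T$ be the value of $T_n$ at $u=0$. The entries of $T^m$ have the form $\pm\sin(m'\pi\kappa/N)/\sin(\pi\kappa/N)$ with $|m'-m|\le1$. So by (6) and (5),
$$\|T^m\|\lesssim\frac N{[k]}\quad(0\le m\le N),\qquad\sum_n\|T_n-T\|\le\sum_m|V_m|\le2N\|V\|\lesssim\frac\varepsilon N.$$

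Expand $\Delta$ in the differences $T_n-T$. The term of degree zero is $\operatorname{tr}T^N=2\cos\pi\kappa$. By cyclicity of the trace, a term of degree $d\ge1$ contains only $d$ blocks of the form $T^m$. The terms of degree $d$ therefore contribute at most $2(C\varepsilon/[k])^d$ in total.

In degree one we can do better. The contribution is $\operatorname{tr}\big(T^{N-1}\sum_n(T_n-T)\big)$. Here $\sum p_n=0$, and
$$\Big|\sum v_n\Big|=\Big|\sum(v_n-r_n)\Big|\le2N\|V-u\|\lesssim\varepsilon^2/N^2.$$
Altogether,
$$|\Delta-2\cos\pi\kappa|\lesssim\varepsilon^2/[k]^2.$$

The variable $\kappa-k$ ranges over a fixed compact annulus on which $\sin\pi\kappa\ne0$. The implicit function theorem therefore gives $\phi$, with $|\phi-\kappa|\lesssim\varepsilon^2/[k]^2$. Cauchy's estimate gives the bound on the derivative. ∎

On the complex ball we define
$$I_k(u)=\frac1{2i}\oint_{\Gamma_k}\phi(\kappa,u)\,d\lambda(\kappa).\tag{7}$$
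This function is holomorphic, is real for real $u$, and vanishes at $0$. Since $\sqrt{\Delta^2-4}=\pm2i\sin\pi\phi$, integration by parts turns (7) into (1) for small real $u$. The sign is the right one, because Proposition 4 will show that the quadratic part of (7) is $J_k$.

For a sequence $f$ with $f_{2n}=g_n$ and $f_{2n+1}=h_n$, define
$$(Bf)_{2n}=p_n(h_{n-1}-h_n)+v_{n-1}g_{n-1}-v_ng_{n+1},\qquad(Bf)_{2n+1}=p_ng_n-p_{n+1}g_{n+1}.$$
The next identity is classical: $SD+B$ is the second Poisson structure of the Toda lattice [A].

**Lemma 3 (Lenard relation).** *The gradient $f=\nabla\Delta(\lambda)$ satisfies $(\lambda-S)Df=Bf$. Moreover, $\Delta$ is invariant under $\rho$.*

*Proof.* Multiplying out the trace shows that $\Delta$ is the total weight of all tilings of the cycle $\mathbb Z_N$ by monomers and dimers. A monomer at $n$ has weight $\lambda-p_n$, a dimer on the edge $(n,n+1)$ has weight $-c_n$, and weights multiply. This description is invariant under $\rho$.

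Now $-g_n=-\partial\Delta/\partial p_n$ is the weight of the tilings of the cycle with site $n$ removed. Likewise $h_n=\partial\Delta/\partial r_n$ is the weight of the tilings that contain the dimer $(n,n+1)$. Sorting tilings by the tile that covers $n$ gives
$$\begin{aligned}\Delta&=-(\lambda-p_n)g_n+h_{n-1}+h_n,\\ c_{n-1}g_{n-1}&=(\lambda-p_n)h_{n-1}+c_{n-1}c_nt_n,\\ c_ng_{n+1}&=(\lambda-p_n)h_n+c_{n-1}c_nt_n.\end{aligned}$$
Here $t_n$ is the weight of the tilings with $n-1,n,n+1$ removed, and $t_n=0$ if $N=2$.

Note that $(SDf)_m=f_{m-2}-f_{m+2}$. The difference of the last two equations is the claim at site $2n$. The difference of the first equation at $n$ and at $n+1$ is the claim at site $2n+1$. ∎

The following is the main estimate.

**Proposition 4.** *For all $\theta\in[-\pi,\pi]^{N-1}$,*
$$\|X_{\theta\cdot I}(u)-X_{\theta\cdot J}(u)\|_+\lesssim N^2\|u\|^2.$$

*Proof.* The indices $j,l$ run over $\pm1,\dots,\pm(N-1)$, and matrices are taken in the Fourier basis. Let $\kappa\in\Gamma_k$ and $\lambda=\lambda(\kappa)$. On $E$ define
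$$G=(\lambda-S)^{-1},\qquad A=D^{-1}\Pi BG.$$
Put
$$\mu_{jk}=\frac1{1+|[j]-[k]|},\qquad U_m=N^2\big(|\hat V_m|+|\hat V_{m+N}|\big)\quad(m\in\mathbb Z_{2N}).$$
By (5), $\|wU\|_{\ell^2}\lesssim\varepsilon$.

**Step 1: the matrices of $G$ and $A$.** We have
$$\lambda(\kappa)-\lambda(j)=-4\sin\frac{\pi(\kappa-j)}{2N}\,\sin\frac{\pi(\kappa+j)}{2N}.$$
This is even in $j$, so suppose $j>0$. Then
$$\operatorname{dist}(\kappa-j,2N\mathbb Z)\ge\frac{1+|k-j|}4\ge\frac1{4\mu_{jk}},\qquad\operatorname{dist}(\kappa+j,2N\mathbb Z)\ge[j]+[k]-\tfrac12.$$
By (6), the symbol of $G$ satisfies
$$|G_j|\lesssim N^2\frac{\mu_{jk}}{[j]+[k]},\qquad\text{and hence}\qquad|(DG)_j|\lesssim N\mu_{jk}.\tag{8}$$

Next, rewrite $B$ as
$$(Bf)_{2n}=(DV)_{2n}f_{2n}+\sum_{|m-2n|\le1}V_m(Df)_m,\qquad(Bf)_{2n+1}=(DV)_{2n+1}f_{2n}+V_{2n+2}(Df)_{2n+1}.$$
Each term is a product of a shift of $V$ and a shift of $f$, with $D$ applied to one factor, restricted to the even or the odd sites. Shifts preserve the moduli of Fourier coefficients, and the restriction couples only frequencies that differ by $N$. Since $[j-l]\le[j]+[l]$, we get $|B_{jl}|\lesssim N^{-3}([j]+[l])U_{j-l}$. Therefore
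$$|A_{jl}|\lesssim\frac{[j]+[l]}{[j]}\,\frac{\mu_{lk}}{[l]+[k]}\,U_{j-l}.\tag{9}$$

**Step 2: inverting $1-A$.** By (9),
$$|A_{jl}|\le\bar A_{jl}:=C\Big(\frac1{[j]}+\frac1{[l]}\Big)U_{j-l},$$
and $\bar A$ does not depend on $k$ or $\kappa$. By (4), its squared Hilbert–Schmidt norm on the weighted space is
$$\sum_{j,l}\Big(\frac{w_j}{w_l}\bar A_{jl}\Big)^2\lesssim\sum_{j,l}\Big(\frac1{[j]^2}+\frac1{[l]^2}\Big)(wU)_{j-l}^2\lesssim\varepsilon^2.$$
So $1-A$ is invertible by a Neumann series. Put
$$z=(1-A)^{-1}\Pi V,\qquad Z=\sum_{n\ge0}\bar A^n\,|\widehat{\Pi V}|.$$
The single sequence $Z$ bounds $z$ on all the circles:
$$|\hat z_j|\le Z_j,\qquad\|wZ\|_{\ell^2}\lesssim\|u\|.\tag{10}$$

**Step 3: a formula for $X_{I_k}$.** Let $f=\nabla\Delta$. The sequence $f-\Pi f$ is $2$-periodic, and its value on the even sites is
$$\frac1N\sum_n\frac{\partial\Delta}{\partial p_n}=-\frac{\Delta'}N.$$
Hence $B(f-\Pi f)=-(\Delta'/N)DV$. Applying $D^{-1}\Pi$ to Lemma 3 gives
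$$(1-A)(\lambda-S)\Pi f=-\frac{\Delta'}N\,\Pi V.$$
Thus $X_\Delta=D\Pi f=-(\Delta'/N)DGz$. Dividing by $-2\pi\sin\pi\phi\ne0$ gives $X_\phi=-(\partial_\lambda\phi/N)DGz$. By (7),
$$X_{I_k}=\frac i{2N}\oint_{\Gamma_k}DG\,z\;\partial_\kappa\phi\;d\kappa.\tag{11}$$

In (11), substitute
$$z\,\partial_\kappa\phi=\Pi V+Az+(\partial_\kappa\phi-1)z.\tag{12}$$
The symbol $i\omega_j/(\lambda(\kappa)-\lambda(j))$ of $DG$ has a pole inside $\Gamma_k$ only for $j=\pm k$, and its residue is then $\mp iN/\pi$. So the operator $\frac i{2N}\oint_{\Gamma_k}DG\,d\kappa$ multiplies the modes $\pm k$ by $\pm i$ and kills all others. This operator is $X_{J_k}$.

The first term of (12) therefore contributes exactly $X_{\theta\cdot J}(\Pi V)$ to $X_{\theta\cdot I}(u)$. By (5),
$$\|X_{\theta\cdot J}(\Pi V)-X_{\theta\cdot J}(u)\|_+\le\pi\|V-u\|_+\lesssim\varepsilon\|u\|.$$

**Step 4: the remainder.** Let $e$ be the contribution of the other two terms of (12) to $X_{\theta\cdot I}(u)$. By (8), (9), (10) and Lemma 2,
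$$[j]\,|\hat e_j|\lesssim\sum_lK_{jl}U_{j-l}Z_l+\varepsilon^2L_jZ_j,$$
where
$$K_{jl}=\sum_k\frac{[j]+[l]}{[l]+[k]}\,\mu_{jk}\mu_{lk},\qquad L_j=\sum_k\frac{[j]\,\mu_{jk}}{[k]^2}.$$
The triangle inequality gives $[j]\mu_{jk}\le[k]\mu_{jk}+1$. Hence
$$K_{jl}\le\sum_k\mu_{lk}\Big(\mu_{jk}+\frac1{[k]}\Big),\qquad L_j\le\sum_k\frac1{[k]}\Big(\mu_{jk}+\frac1{[k]}\Big).$$

The function $[\,\cdot\,]$ takes each value at most four times, and $(1+|n|)^{-1}$ belongs to $\ell^{4/3}(\mathbb Z)\subset\ell^2(\mathbb Z)$. So Cauchy–Schwarz gives $L_j\lesssim1$. Young's inequality $\ell^{4/3}*\ell^{4/3}\subset\ell^2$ gives $\sum_lK_{jl}^2\lesssim1$. Both bounds are uniform in $j$.

By (4) and Cauchy–Schwarz in $l$,
$$\|e\|_+^2\lesssim\sum_{j,l}(wU)_{j-l}^2(wZ)_l^2+\varepsilon^4\sum_j(wZ)_j^2\lesssim\varepsilon^2\|u\|^2.$$
Together with Step 3, this proves the proposition. ∎

## 4. The actions generate a torus action

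In this section $N$ is fixed, and neighbourhoods of $0$ may depend on $N$. The lemma below is classical and is contained in [HK]. We include a proof so that (3) does not depend on Theorem A.

The first half is Magri's argument [Ma]. The second half uses the spectrality of the Bäcklund transformation [KS], which makes it a flow in its parameter (see [Zu]).

**Lemma 5.** *Near $0$, the $I_k$ Poisson commute with each other and with $H$, and their flows are $2\pi$-periodic.*

*Proof. Commutation.* The operators $D$ and $P=SD+B$ are skew for the bilinear form $\langle f,f'\rangle=\sum f_mf'_m$, as one reads off from their definitions. By Lemma 3, $f_\lambda=\nabla\Delta(\lambda)$ satisfies $Pf_\lambda=\lambda Df_\lambda$. Thus
$$\lambda\langle f_\nu,Df_\lambda\rangle=\langle f_\nu,Pf_\lambda\rangle=-\langle Pf_\nu,f_\lambda\rangle=\nu\langle f_\nu,Df_\lambda\rangle,$$
so $\Delta(\lambda)$ and $\Delta(\nu)$ commute. Also $X_H=DV=P\mathbf 1$, so
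$$\langle f_\lambda,X_H\rangle=-\lambda\langle Df_\lambda,\mathbf 1\rangle=0.$$
Each $\phi(\kappa,\cdot)$ is a function of $\Delta(\lambda(\kappa))$. Hence the functions $\phi(\kappa,\cdot)$, $I_k$ and $H$ all commute.

*Periodicity.* Let $\kappa\in\Gamma_k$ and $\lambda=\lambda(\kappa)$. For $a,b\in\mathbb C^N$ near the constant sequences $e^{i\pi\kappa/N}$ and $e^{-i\pi\kappa/N}$, define points $u,u^*$ near $0\in\mathbb C^{2N}$ by
$$p_n=\lambda-a_n-b_{n-1},\quad c_n=a_nb_n;\qquad p_n^*=\lambda-a_n-b_n,\quad c_n^*=a_{n+1}b_n.$$
Both maps $(a,b)\mapsto u$ and $(a,b)\mapsto u^*$ are locally biholomorphic. Indeed, at the constant sequences a vector in the kernel of either differential satisfies $\delta a_{n+1}=e^{\mp2\pi i\kappa/N}\delta a_n$. Since $e^{2\pi i\kappa}\ne1$, this forces $\delta a=0$, and then $\delta b=0$.

Moreover, $u\in E$ if and only if $u^*\in E$. So $u^*\mapsto u$ is a local biholomorphism of $(E,0)$. It depends analytically on $\kappa\in\Gamma_k$ and is single-valued in $\kappa$.

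We have $T_n\binom{a_{n-1}}1=a_{n-1}\binom{a_n}1$. Hence $\prod a_n$ is an eigenvalue of $T_N\cdots T_1$, whose determinant is $1$ for $u\in E$. Therefore
$$\sum_n\log a_n=i\pi\phi(\kappa,u).$$

Now fix $u^*\in E$, and let a dot denote $d/d\lambda$. Then
$$\dot a_n+\dot b_n=1,\qquad\frac{\dot a_{n+1}}{a_{n+1}}+\frac{\dot b_n}{b_n}=0.$$
Put $f_{2n}=-\dot a_n/a_n$ and $f_{2n+1}=\dot b_n$. These two relations give
$$\dot p_n=\dot b_n-\dot b_{n-1},\qquad\dot r_n=\frac{\dot a_n}{a_n}-\frac{\dot a_{n+1}}{a_{n+1}},$$
that is, $\dot u=-Df$. They also give, for every variation $\delta u\in E$ at fixed $\lambda$,
$$\langle f,\delta u\rangle=\sum_n\Big[\frac{\dot a_n}{a_n}(\delta a_n+\delta b_{n-1})+\dot b_n\Big(\frac{\delta a_n}{a_n}+\frac{\delta b_n}{b_n}\Big)\Big]=\sum_n\frac{\delta a_n}{a_n}=i\pi\,\delta\phi.$$
Thus $\dot u=-i\pi X_\phi(u)$. Since $u^*$ is arbitrary, every small solution of this equation closes up after one turn around $\Gamma_k$.

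For commuting vector fields $Y_t$, the equation $du/dt=Y_t(u)$ is solved by $\exp\int_0^tY$, because $\exp\int_0^{t+h}Y=\exp\int_t^{t+h}Y\circ\exp\int_0^tY$. So one turn around $\Gamma_k$ is the time-one map of
$$-i\pi\oint_{\Gamma_k}X_\phi\,d\lambda=2\pi X_{I_k}.$$
This map is therefore the identity. ∎

## 5. Averaging

Rescale the norms: $|u|=N^2\|u\|$ and $|u|_+=N^2\|u\|_+$. Call a holomorphic map $F$, or a holomorphic operator-valued function $M$, *good* if on a ball $|u|<\delta$ in $E$ it satisfies, respectively,
$$|F(u)-u|_+\le C|u|^2,\qquad|(M(u)-1)\xi|_+\le C|u|\,|\xi|\quad(\xi\in E).$$
Here $\delta$ and $C$ must depend only on $s$. Estimate (3) says exactly that $\Phi_N^{\pm1}$ are good.

Since $|\cdot|\le|\cdot|_+$, the following facts hold after shrinking the ball. We use them only finitely many times.

**(a)** *The differential of a good map is good.* Apply Cauchy's estimate on the disc $\{u+t\xi:|t\xi|\le|u|\}$.

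**(b)** *Compositions, averages and inverses of good maps are good.* For the inverse, the map $\xi\mapsto u-(F(\xi)-\xi)$ is a contraction of the ball $|\xi|\le2|u|$, by (a). Its fixed point is holomorphic in $u$ and satisfies $|\xi-u|_+\le4C|u|^2$.

**(c)** *Products, averages and inverses of good operator functions are good, and so are their compositions with good maps.* For the inverse, bound $M^{-1}$ in the norm $|\cdot|$ by a Neumann series, and write $M^{-1}-1=(1-M)M^{-1}$.

**(d)** *If holomorphic vector fields $Y_t$, continuous in $t\in[0,1]$, satisfy $|Y_t(u)|_+\lesssim|u|^2$, then their time-one map is good.* A solution starting at a small $u$ stays in the ball of radius $2|u|$, and we integrate the bound along it.

All the identities below need only be checked near $0$. They then hold on the balls by analytic continuation.

**Proposition 6.** *There is a good symplectic map $\Phi$, with good inverse, such that $I_k\circ\Phi=J_k$ and $H\circ\Phi$ is invariant under all rotations $R_\theta$. It is real for real $u$ and commutes with $\rho$. Its germ at $0$ does not depend on $s$ or $\sigma$.*

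*Proof.* **Step 1: Bochner's average.** Let $F_\theta$ be the time-one map of $X_{\theta\cdot I}$. Then $W_\theta=R_{-\theta}F_\theta$ is the time-one map of the time-dependent field
$$R_{-t\theta}\circ(X_{\theta\cdot I}-X_{\theta\cdot J})\circ R_{t\theta}.$$
By Proposition 4 and (d), $W_\theta$ is good, uniformly for $\theta\in[-\pi,\pi]^{N-1}$. Hence so is
$$\Psi=\int W_\theta\,d\theta,$$
where $d\theta$ is normalized Lebesgue measure on this cube.

By Lemma 5, $F_{\theta+\theta'}=F_\theta F_{\theta'}$, and $F_\theta$ is $2\pi$-periodic in each $\theta_k$. Translating the variable of integration gives
$$\Psi\circ F_\theta=R_\theta\circ\Psi.\tag{13}$$

**Step 2: the new symplectic form.** Put $\Omega_1=(\Psi^{-1})^*\Omega$. The maps $F_\theta$ are symplectic, so (13) shows that $\Omega_1$ is rotation invariant.

Let $\dagger$ denote the adjoint with respect to $\Omega$. Then
$$\Omega_1=\Omega(M\,\cdot\,,\,\cdot\,),\qquad M=\big(d\Psi\,(d\Psi)^\dagger\big)^{-1}\circ\Psi^{-1}.$$
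The adjoint needs no separate estimate. Since each $W_\theta$ is symplectic,
$$(d\Psi)^\dagger=\int(dW_\theta)^\dagger\,d\theta=\int(dW_\theta)^{-1}\,d\theta.$$
So $M$ is good, by (a)–(c).

**Step 3: Moser's argument.** By Poincaré's formula, $\Omega_1-\Omega=d\eta$, where
$$\eta=\Omega(m(u),\,\cdot\,),\qquad m(u)=\int_0^1\tau\,(M(\tau u)-1)u\,d\tau.$$
Put
$$\Omega_t=\Omega+t(\Omega_1-\Omega),\qquad Y_t=-\big(1+t(M-1)\big)^{-1}m.$$
We have $|m(u)|_+\lesssim|u|^2$, so $|Y_t(u)|_+\lesssim|u|^2$ by (c). By (d), the flow $\chi_t$ of $Y_t$ is good. Since $\iota_{Y_t}\Omega_t=-\eta$,
$$\frac d{dt}\chi_t^*\Omega_t=\chi_t^*\big(d\iota_{Y_t}\Omega_t+d\eta\big)=0.$$
Thus $\chi_1^*\Omega_1=\Omega$.

The rotations are linear and preserve $\Omega_t$. They therefore preserve $\eta$ and $Y_t$, and commute with $\chi_1$. Define
$$\Phi=\Psi^{-1}\circ\chi_1.$$
This map is symplectic, and by (13) it satisfies $\Phi R_\theta=F_\theta\Phi$. By (b), both $\Phi$ and $\Phi^{-1}$ are good.

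It follows that $I_k\circ\Phi$ and $J_k$ generate the same flow. Both vanish at $0$, so they are equal. Since $H\circ F_\theta=H$, the function $H\circ\Phi$ is rotation invariant.

**Step 4: symmetries.** The formulas defining $\Phi$ preserve reality and do not involve $s$ or $\sigma$.

The reflection $\rho$ reverses the sign of $\Omega$. It preserves $J_k$, and it preserves $I_k$ by Lemma 3. Hence $\rho W_\theta\rho=W_{-\theta}$, and so $\rho$ commutes with $\Psi$. It then reverses the signs of both $\Omega_t$ and $\eta$, so it preserves $Y_t$. Therefore $\rho$ commutes with $\Phi$. ∎

This proves the estimates of Theorem 1 for the Birkhoff map $\Phi$. It remains to show that $\Phi$ is the restriction of a global map.

## 6. The global map

In this section $N$ is fixed and all variables are real.

Let $F$ be a real-analytic symplectic map with $J_k\circ F=J_k$ for all $k$, defined on a ball centred at $0$ or on the whole space. We claim that $F$ is a *twist*. By this we mean that $F(u)=R_{\alpha(u)}u$ for a real-analytic, rotation-invariant function $\alpha$ with values in $\mathbb R^{N-1}$.

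Indeed, $F$ commutes with the flows of the $J_k$, which are the rotations. Put $\zeta_k=x_k+iy_k$. At points where $\zeta_k=0$, the Taylor series of $\zeta_k\circ F$ in $(\zeta_k,\bar\zeta_k)$ therefore contains only the monomials $\zeta_k|\zeta_k|^{2n}$. So $(\zeta_k\circ F)/\zeta_k$ is real analytic, rotation invariant and of modulus one. The domain is simply connected, so this quotient equals $e^{i\alpha_k}$ with $\alpha_k$ real analytic. The rotation orbits are connected, so $\alpha_k$ is invariant. This proves the claim.

Write $R_\alpha$ for this twist. Twists satisfy $R_\alpha R_\beta=R_{\alpha+\beta}$. They also satisfy $\rho R_\alpha\rho=R_{-\alpha}$, because $\rho$ preserves each rotation orbit.

*Proof of Theorem 1.* Take $\Theta$ from Theorem A. It fixes $0$, since $I_k(0)=0$ for all $k$. The maps $\Theta^{-1}\Phi$ and $\Theta^{-1}\rho\,\Theta\rho$ are symplectic and preserve every $J_k$. Hence
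$$\Phi=\Theta R_\alpha\ \text{ near }0,\qquad\rho\,\Theta\rho=\Theta R_\beta\ \text{ on }\mathbb R^{2N-2}.$$
Since $\Phi=\rho\,\Phi\rho=\Theta R_{\beta-\alpha}$ near $0$, the function $2\alpha-\beta$ is a constant in $(2\pi\mathbb Z)^{N-1}$.

So $\alpha$ extends to a real-analytic, rotation-invariant function on all of $\mathbb R^{2N-2}$. Put $\Phi_N=\Theta R_\alpha$. This is a real-analytic diffeomorphism, with inverse $R_{-\alpha}\Theta^{-1}$, and it agrees with $\Phi$ near $0$.

By analytic continuation, $\Phi_N$ is symplectic and commutes with $\rho$. It satisfies $I_k\circ\Phi_N=J_k$ and $d\Phi_N(0)=1$. The function $H\circ\Phi_N$ is rotation invariant, hence a function of the $J_k$. The good maps $\Phi^{\pm1}$ are the required holomorphic extensions of $\Phi_N^{\pm1}$, and they satisfy (3).

For uniqueness, let $\Theta$ be any map with the properties in the first sentence of Theorem 1, and repeat the argument. Now we can take $\beta=0$, so $\alpha$ is a constant in $(\pi\mathbb Z)^{N-1}$. Then $d\Theta(0)=d\Phi(0)$ forces $R_\alpha=1$, so $\Theta=\Phi_N$. ∎

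**Relation to the map of [HK].** The angles in [HK, Definition 3.2] are sums of integrals $\int\psi_k(\lambda)\,d\lambda/\sqrt{\Delta^2-4}$, where the polynomials $\psi_k$ depend only on $\Delta$. The integrals run from branch points to the points $(\mu_l,\,m_l-m_l^{-1})$ of the spectral curve. Here the $\mu_l$ are the Dirichlet eigenvalues obtained by deleting one site, and the $m_l$ are the Floquet multipliers of their eigenfunctions.

Give the deleted site the label $0$. Then $\rho$ fixes $\Delta$ and each $\mu_l$, and inverts each $m_l$. So $\rho$ reverses all the angles, which means that the map of [HK] commutes with $\rho$. By the last paragraph of the proof, it coincides with $\Phi_N$ up to sign changes $(x_k,y_k)\mapsto-(x_k,y_k)$.

## 7. Two remarks

**Other weights.** The proof used only the properties (4) of the weight. It therefore also covers the Gevrey weights $[k]^se^{\sigma[k]^\nu}$, $0\le\nu\le1$, mentioned in [BM].

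**Sharpness.** For completeness, here is the argument of [BM] that the scale $N^{-2}$ is optimal, written in our coordinates. They credit the idea to A. Ponno.

Let $u+Q(u)+O(u^3)$ be any Birkhoff map, with $Q$ quadratic. It conjugates a field of the form $Du+O(u^3)$ to $X_H=Du+\frac12D(r^2)+O(u^3)$. Hence
$$dQ(u)Du=DQ(u)+\tfrac12D(r^2).$$
Let $N\ge3$, and let $\hat u_1=a$ be the only nonzero Fourier coefficient of $u$. Then $Du=i\omega_1u$ and $\widehat{(r^2)}_2=a^2/2$. So
$$\widehat{Q(u)}_2=\frac{\omega_2\,a^2}{4(2\omega_1-\omega_2)}\sim\frac{N^2a^2}{2\pi^2}\qquad(N\to\infty).$$
Suppose that, for all $N$, such maps send the complex ball of radius $R/N^\gamma$ holomorphically into the ball of radius $R'/N^\gamma$. Then Cauchy's estimate forces $\gamma\ge2$.
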